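\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cn}{\mathsf{c}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{On the Cop Number of String Graphs\\ on Surfaces of Euler Genus at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Cops and Robber}, several cops chase a robber along the edges of a graph, and the \emph{cop number} is the least number of cops that can force a capture. Das and Gahlawat [Electron.\ J.\ Combin.\ 32(4), P4.8 (2025)] proved that string graphs have cop number at most 13 in the plane and at most 23 on the torus. We prove that 12 cops suffice in the plane, and that the same number suffices on the projective plane, the torus and the Klein bottle. On the last two surfaces, seven cops can be necessary. On all four surfaces, six cops suffice for bipartite string graphs. Finally, three cops can always come within distance two of the robber. The number three is optimal, since two cops cannot guarantee any bounded distance.
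\end{abstract}

\section{Introduction}

\textsc{Cops and Robber} is played on a graph by a set of \emph{cops} and one \emph{robber}, all of whom see each other at all times. The cops choose their starting vertices first, possibly with repetitions, and the robber chooses next. The two sides then take turns, the cops first. In a turn, every piece of that side either crosses one edge or stays where it is. The cops win if one of them ever shares a vertex with the robber, which is called a \emph{capture}. The \emph{cop number} $\cn(G)$ is the least number of cops that can force a capture in $G$. The game is always played on a finite connected simple graph, and $\R$ denotes the robber.

The game with one cop goes back to Quilliot~\cite{qui} and to Nowakowski and Winkler~\cite{nw}. Aigner and Fromme~\cite{af} introduced the cop number and showed that it is at most three for planar graphs. Andreae~\cite{andreae} asked whether three cops also suffice on the torus, and Lehner~\cite{lehner} proved more than thirty years later that they do. Lehner and Sun~\cite{ls} recently showed that on the torus, the Klein bottle and the projective plane, three cops win even if only two may move in each turn. The book~\cite{book} surveys the area.

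A \emph{string graph} on a surface is the intersection graph of a finite family of simple curves on that surface. These graphs can be dense, and the robber can cross a curve without using any of the strings that form it. Nevertheless, Gaven\v{c}iak et al.~\cite{gav} bounded their cop number by $15$ in the plane and by $10g+15$ on the orientable surface of genus $g$. Das and Gahlawat~\cite{dg} lowered these bounds to $13$ and $10g+13$. Durocher, Kryven and L\"offler~\cite{dkl} found a string graph in the plane with cop number four. We prove the bound $12$ for every surface of Euler genus at most two.

We also consider a variant due to Bonato, Chiniforooshan and Pra\l{}at~\cite{bcp}, in which the cops win as soon as one of them is within distance $d$ of $\R$. Let $\cn_d(G)$ be the number of cops needed in this game, so that $\cn_0(G)=\cn(G)$. For each $d\ge2$, we determine the largest value of $\cn_d$ for string graphs on these surfaces.

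\subsection{Preliminaries}

We write $N[v]$ for the closed neighbourhood of a vertex $v$, and $n$ for the number of vertices of $G$. The closed surfaces of Euler genus at most two are the sphere, the projective plane, the torus and the Klein bottle. String graphs on the sphere are the usual string graphs in the plane. Standard facts about embeddings can be found in~\cite{mt}.

As usual (see~\cite{gav,dg}), we may assume that the curves have finitely many intersection points. Their union is then an embedded graph. Accordingly, a \emph{representation} of $G$ on a surface $\Sigma$ consists of a finite simple graph $H$ embedded in $\Sigma$ and a path $\psi(v)$ in $H$ for each $v\in V(G)$. We require that $H$ is the union of these paths, and that distinct vertices $u,v$ are adjacent exactly when $\psi(u)$ and $\psi(v)$ meet. A path may consist of one vertex.

\subsection{Our Results and Techniques Used}

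The strategy of Aigner and Fromme confines the robber between two guarded shortest paths and uses a third one to cut his territory. The known strategies for string graphs replace each cop by a team, using the following tools.

\begin{proposition}[\cite{gav,dg}]\label{prop:old}
Five cops can guard the closed neighbourhood of a shortest path. Four cops suffice if it is the unique shortest path between its ends.
\end{proposition}

Our teams stand in the four-cop formation of~\cite{dg}, but they guard only one curve and not a whole neighbourhood. We draw this curve backwards from its target, and leave each string at the \emph{first} point that is closer to the source. The resulting curve, which we call \emph{graded}, can be guarded by four cops with no uniqueness assumption (Lemma~\ref{lem:guard}).

To handle the surface we follow Lehner~\cite{lehner}. We track the robber in the universal cover and repeatedly halve the number of exits through which he can leave a large disc. Covers were used for this game earlier in~\cite{cfjt}. Lehner's paths all belong to one shortest-path tree, whereas graded curves to different targets can cross. We therefore recompute distances in the robber's territory after each cut. This keeps the guarded curves in a tree, as in~\cite{lt}, and raises distances by at most one each time (Lemma~\ref{lem:extend}). In Section~\ref{sec:main} we obtain our main result.

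\begin{theorem}\label{th:main}
If $G$ is a string graph on a surface of Euler genus at most two, then $\cn(G)\le12$.
\end{theorem}

Petr, Portier and Versteegen~\cite{ppv} showed how to decide whether $\cn(G)\le k$ in time $O(kn^{k+2})$. By Theorem~\ref{th:main}, only $k\le 11$ has to be tested.

\begin{corollary}
The cop number of a string graph on a surface of Euler genus at most two can be computed in time $O(n^{13})$.
\end{corollary}

The next result shows that the constant in Theorem~\ref{th:main} is less than twice the best possible one.

\begin{theorem}\label{th:lower}
On the torus and on the Klein bottle there are string graphs with cop number at least $7$.
\end{theorem}

The strategy always uses three teams. In Section~\ref{sec:small} we show that the teams can be smaller in two situations.

\begin{theorem}\label{th:distance}
If $G$ is a string graph on a surface of Euler genus at most two, then $\cn_1(G)\le6$ and $\cn_2(G)\le3$. For every $d$, some string graph $G$ in the plane has $\cn_d(G)\ge3$.
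\end{theorem}

\begin{theorem}\label{th:bip}
If $G$ is a bipartite string graph on a surface of Euler genus at most two, then $\cn(G)\le6$.
\end{theorem}

In Section~\ref{sec:final} we deduce the bound $8g+4$ for orientable genus $g\ge1$. We do not determine the best constant in Theorem~\ref{th:main}.

\section{Guarding Graded Paths}\label{sec:guard}

Fix a representation $(H,\psi)$ of $G$ and a covering graph $\widetilde H$ of $H$, possibly $H$ itself. The vertices of $\widetilde H$ are called \emph{points}. The lifts of $\psi(v)$ are called the \emph{strings} with \emph{label} $v$. They have the following properties.
\begin{enumerate}
\item[(S1)] Distinct strings that meet have adjacent, and hence different, labels.
\item[(S2)] If a string has label $u$ and $v\in N[u]$, then it meets a string with label $v$.
\item[(S3)] Every point and every edge of $\widetilde H$ lies on a string.
\end{enumerate}
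The game is played in $G$. By (S2), the cops can keep track of a \emph{robber's string}, whose label is the vertex occupied by $\R$ and which meets the previous robber's string.

Fix also a finite subgraph $B$ of $\widetilde H$ and a point $o$ of $B$. A \emph{region} is a non-empty set $C$ of points of $B$ such that $B[C]$ is connected. Its \emph{boundary} $\partial C$ is the set of points outside $C$ that are joined to $C$ by an edge of $B$. We say that $\R$ \emph{is in} $C$ if his string is a subgraph of $B[C]$.

To obtain a \emph{piece} of $C$, take a string $s$ and a component of $s\cap B[C]$, and add the at most two edges of $s\cap B$ that join this component to $\partial C$. A piece is a path whose inner points lie in $C$. A string contained in $B[C]$ is a piece. If $C'\subseteq C$ are regions, then every piece of $C'$ lies in a piece of $C$ on the same string.

A \emph{potential} on $C$ is a function $\lambda$ with non-negative integer values, defined at least on $C\cup\partial C$, such that
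\[
|\lambda(p)-\lambda(q)|\le1\quad\text{whenever $p$ and $q$ lie on a common piece of $C$.}
\]
It is then a potential on every region contained in $C$. The \emph{level} $m(r)$ of a string $r\subseteq B[C]$ is the minimum of $\lambda$ on $r$. The levels of two such strings that meet differ by at most one. The level of $\R$ is the level of his string.

A path $P$ in $B$ that starts at $o$ is \emph{graded} for $\lambda$ if there are strings $s_0,\dots,s_k$ such that
\begin{enumerate}
\item[(G1)] $\lambda$ is defined and non-decreasing along $P$, from $0$ at $o$ to $k$ at the last point;
\item[(G2)] every point $z$ of $P$ lies on $s_{\lambda(z)}$;
\item[(G3)] $s_{i-1}$ meets $s_i$ for $1\le i\le k$.
\end{enumerate}

Suppose that $\R$ is in $C$ and moves from the string $r$ to the string $x$, where $x=r$ is allowed. The move \emph{hits} $P$ if some piece of $C$ contained in $x$ has both a point of $r$ and a point of $P$. A team of cops \emph{guards} $P$ \emph{relative to} $C$ if, for as long as $\R$ is in $C$, each move that hits $P$ leads to his capture by the next cop turn. Such a team also guards $P$ relative to every smaller region containing $\R$.

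\begin{lemma}\label{lem:guard}
Let $P$ be graded for a potential $\lambda$ on $C$. Suppose that it is the cops' turn and that $\R$ is in $C$ at level $m_0$. Four cops, starting anywhere, can play as follows, provided that $\R$ remains in $C$ and is not captured. After finitely many rounds, his string avoids $P$, and from then on they guard $P$ relative to $C$. Up to that moment his level is at most $m_0+n+2$.
\end{lemma}

\begin{proof}
Let $v_i$ be the label of $s_i$. Put $v_i=v_0$ for $i<0$ and $v_i=v_k$ for $i>k$. In \emph{formation $j$}, the cops occupy
\[
v_{j-1},\quad v_j,\quad v_{j+1},\quad v_{j+2}.
\]
By (G3) and (S1), they can change $j$ by one in a single turn.

The cops spend $n$ turns taking up formation $j=m_0+n$. At their next turn, the level $m$ of $\R$ satisfies $m\le j$. If $m\le j-2$, they decrease $j$ by one, and $m\le j$ holds again at their following turn. Levels are non-negative, so at some turn $m\in\{j-1,j\}$. From that turn on they always move to formation $m$. This is possible because $m$ changes by at most one in each round.

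Suppose that the cops are in formation $m=m(r)$ and that a move from $r$ to $x$ hits $P$. A piece in $x$ then contains a point $p$ of $r$ and a point $z$ of $P$. Since $r$ is a piece, $\lambda(p)\in\{m,m+1\}$. Hence $m-1\le\lambda(z)\le m+2$, and a cop occupies $v_{\lambda(z)}$. By (G2), $x$ meets $s_{\lambda(z)}$, so this cop captures $\R$.

Thus the team guards $P$, and after the first robber move against formation $m$ his string avoids $P$. Up to this moment his level is at most $m_0+n+1$.
\end{proof}

Approaching the robber's level from above is an idea from~\cite{lehner}. The spare unit in the bound $m_0+n+2$ will be used in Section~\ref{sec:small}.

\section{Cops and Robber on String Graphs on Surfaces}\label{sec:main}

\subsection{Definitions and Preliminaries}

A point of $B$ is \emph{exposed} if it is incident with an edge of $\widetilde H$ that is not in $B$. The path consisting of $o$ alone is the \emph{trivial path}.

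Let $C$ be a region. Let $\PP$ consist either of the trivial path, or of one or two non-trivial paths of $B$ that start at $o$ and have distinct last points. Let $T$ be the union of the paths in $\PP$. The graph $F(C,\PP)$ consists of $T$, of $B[C]$, of all edges of $B$ between $C$ and $T$, and of a new vertex $\infty$. This vertex is joined to each exposed point of $C$ and to the last point of each non-trivial path in $\PP$. We call $(C,\PP)$ an \emph{enclosure} if
\begin{enumerate}
\item[(E1)] $T$ is a tree disjoint from $C$, and $\emptyset\ne\partial C\subseteq V(T)$;
\item[(E2)] $F(C,\PP)$ is planar.
\end{enumerate}
A \emph{branch} to a point $y\in C$ is a path of $B$ from $o$ to $y$ that follows a path of $\PP$ up to some point and then stays in $C$. Adding a branch to $T$ gives a tree.

\subsection{Bounding the Robber Region}

\begin{observation}\label{obs:confine}
Let $\R$ be in $C$, and suppose that every point of $\partial C$ lies on a path guarded relative to $C$. Let $\R$ move to a string $x$. If $x\subseteq B$, or if $C$ has no exposed point, then $\R$ remains in $C$ or is captured.
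\end{observation}

\begin{proof}
Take a component of $x\cap B[C]$ that meets the previous robber's string. If it is not all of $x$, then an edge of $x$ leaves it. Under either hypothesis this edge belongs to $B$, so its other end lies in $\partial C$. The move therefore hits a guarded path.
\end{proof}

The next lemma chooses the target of the third path so that one team can be released afterwards.

\begin{lemma}\label{lem:split}
For every enclosure $(C,\PP)$ there is a point $y\in C$ with the following property. Let $S$ be any branch to $y$, and let $C'$ be the point set of a component of $B[C]-V(S)$. Then $(C',\PP')$ is an enclosure for some set $\PP'\subseteq\PP\cup\{S\}$ of non-trivial paths. Moreover, if the paths of $\PP$ are non-trivial, then $C'$ has at most half as many exposed points as $C$.
\end{lemma}

\begin{proof}
Write $F=F(C,\PP)$. We will choose $y$ so that $F+\infty y$ is planar. Every graph $F(C',\PP')$ is a subgraph of $F+\infty y$, so (E2) will hold. Also $\emptyset\ne\partial C'\subseteq V(T\cup S)$. For (E1), it remains to cover $\partial C'$ with at most two of the paths.

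Suppose first that $\PP$ consists of the trivial path. Let $y$ be an exposed point of $C$ if there is one. Otherwise $\infty$ is isolated in $F$, and any $y\in C$ will do. As $S$ contains $o$, we take $\PP'=\{S\}$.

Now let the paths be non-trivial, and embed $F$ in the sphere. Let $K$ consist of $T$ and the edges from $\infty$ to the last points of the paths. The graph $K$ is either a path, or is connected and has exactly one cycle, which passes through $\infty$. Call the gaps between cyclically consecutive edges of $K$ at $\infty$ the \emph{angles} of $K$. Each face of $K$ contains exactly one angle. The connected graph $B[C]$ lies in one face $\Phi$ of $K$.

If $C$ has exposed points, then their edges to $\infty$ arrive in the angle of $\Phi$, and this orders them linearly. Let $y$ be a median in this order.

If $C$ has no exposed point, take a face $\Phi'\subseteq\Phi$ of $F$ that is incident with $\infty$. Every edge of $F$ outside $K$ has an end in $C$. So if no point of $C$ were incident with $\Phi'$, the boundary of $\Phi'$ would lie in $K$, and we would have $\Phi'=\Phi$. This is impossible because $\Phi$ contains $C$. Let $y\in C$ be incident with $\Phi'$, and draw the edge $\infty y$ in $\Phi'$.

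In both cases let $K'=(K\cup S)+\infty y$. The graph $B[C']$ lies in one face of $K'$, and $\partial C'$ lies on the boundary of this face. If $|\PP|=1$, take $\PP'=\PP\cup\{S\}$. In this case $K'$ has exactly one cycle, and it passes through $\infty$.

If $|\PP|=2$, let $a$ and $b$ be the last points of its paths. Let $U$ be the smallest subtree of $T\cup S$ containing the distinct points $a,b,y$. Together with the edges $\infty a,\infty b,\infty y$, it forms three internally disjoint paths with common ends. Each of the three resulting faces is bounded by two edges at $\infty$ and by the path of $U$ between two of $a,b,y$. That path lies in the union of the two corresponding members of $\PP\cup\{S\}$. The rest of $K'$ is the path from $o$ to $U$, which lies in all three members. Hence two members cover $\partial C'$, and we let them form $\PP'$.

Finally, in both cases each face of $K'$ contains exactly one angle of $K'$. The edges from $\infty$ to the exposed points of $C'$ therefore arrive in a single angle of $K'$. So these points all lie on one side of the median $y$.
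\end{proof}

\subsection{Extending a Graded Path}

Let $\lambda$ be a potential on a region $C$ with $\partial C\ne\emptyset$. A \emph{chain} to a point $p\in C$ is a sequence $(z;\sigma_1,\dots,\sigma_t)$ with $t\ge1$, where the $\sigma_i$ are pieces of $C$, the point $z\in\partial C$ lies on $\sigma_1$, consecutive pieces share a point of $C$, and $p$ lies on $\sigma_t$. Its \emph{value} is $\lambda(z)+t$. Chains to $p$ exist by (S3) and the connectivity of $B[C]$.

For $p\in C$, let $\lambda^C(p)$ be the least value of a chain to $p$. Outside $C$, let $\lambda^C$ agree with $\lambda$.

\begin{lemma}\label{lem:extend}
Let $(C,\PP)$ satisfy \textup{(E1)}, and let the paths of $\PP$ be graded for a potential $\lambda$ on $C$. Put $\mu=\lambda^C$.
\begin{enumerate}
\item[(a)] $\mu$ is a potential on $C$, and the paths of $\PP$ are graded for $\mu$.
\item[(b)] For every $y\in C$, some branch to $y$ is graded for $\mu$.
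\item[(c)] For every region $C'\subseteq C$, we have $\mu^{C'}\le\mu+1$ on $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\lambda$ grows by at most one along each piece of a chain, $\lambda\le\mu$. Let $p,q$ lie on a piece $\sigma$. We show that $\mu(q)\le\mu(p)+1$. If both lie in $C$, append $\sigma$ to an optimal chain to $p$. If $q\in C$ and $p\in\partial C$, use the chain $(p;\sigma)$. If $q\in\partial C$, then
\[
\mu(q)=\lambda(q)\le\lambda(p)+1\le\mu(p)+1.
\]
The paths of $\PP$ avoid $C$, so their values are unchanged.

(b) We build the branch backwards from $y$. Suppose that we have reached $p\in C$, and let $i=\mu(p)$. The last piece $\tau_i$ of an optimal chain to $p$ contains a point of value at most $i-1$. By (a), all values on $\tau_i$ are $i-1$ or $i$. Walk along $\tau_i$ from $p$ towards such a point, and stop at the first point of value $i-1$. All earlier points of this walk have value $i$. They lie in $C$, since each is $p$ or an inner point of $\tau_i$.

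Repeat this step until a point $z\in\partial C$ is reached, which must happen because the values decrease. Different steps pass through points of different values, so we obtain a path $Q$ from $z$ to $y$.

Let $P\in\PP$ contain $z$, and let $s_0,s_1,\dots$ be its strings. Let $S$ follow $P$ from $o$ to $z$ and then follow $Q$. Keep the strings $s_0,\dots,s_{\mu(z)}$. For $\mu(z)<i\le\mu(y)$, let the new $s_i$ be the string containing $\tau_i$. Then (G1) and (G2) hold by construction. The point at which we stopped on $\tau_i$ lies on $s_{i-1}$, which gives (G3).

(c) Let $p\in C'$, and let $(z_0;\sigma_1,\dots,\sigma_t)$ be an optimal chain to $p$ in $C$. It yields a walk from $z_0$ to $p$ made of consecutive paths $W_1,\dots,W_t$ with $W_i\subseteq\sigma_i$. Let $z$ be the last point of this walk outside $C'$, and let $W_h$ contain the edge that follows it. Then $z\in\partial C'$, and $\mu(z)\le\mu(z_0)+h$ by (a).

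The rest of $W_h$ and the paths $W_{h+1},\dots,W_t$ each lie in a piece of $C'$. These pieces form a chain from $z$ to $p$ in $C'$. Therefore
\[
\mu^{C'}(p)\le\mu(z_0)+h+(t-h+1)=\mu(p)+1.\qedhere
\]
\end{proof}

\subsection{Algorithm for String Graphs on Surfaces}

We say that the game is in the \emph{safe state} $(C,\PP,\lambda)$ if it is the cops' turn and the following hold.
\begin{enumerate}
\item $(C,\PP)$ is an enclosure, and $\R$ is in $C$.
\item $\lambda$ is a potential on $C$, and each path of $\PP$ is graded for $\lambda$.
\item Each path of $\PP$ is guarded relative to $C$ by its own team.
\end{enumerate}
A team keeps using the region and the potential with which it began to guard its path. Later changes of $C$ and $\lambda$ do not affect its moves.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Divide the twelve cops into three teams of four. Let $G$ be represented on $\Sigma$, and let $\widetilde H$ be the preimage of $H$ in the universal cover of $\Sigma$.

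All cops start at one vertex $v_0$. We may assume that $\R$ starts outside $N[v_0]$. Let $o$ be a point on a string with label $v_0$. Apply (S2) along a shortest path from $v_0$ to $\R$. This gives at most $n$ strings, each meeting the next, of which the first contains $o$. We take the last one as the robber's string. By (S1), it avoids $o$.

\medskip\noindent\textbf{Choice of $B$.}
If $\Sigma$ is the sphere or the projective plane, then $\widetilde H$ is a finite planar graph. We take $B=\widetilde H$, so no point is exposed.

Otherwise $\Sigma$ is a quotient of the Euclidean plane by a discrete group of isometries, and $\widetilde H$ is drawn in this plane. Up to the group there are finitely many points and strings. So all strings have diameter at most some $D$, and a disc of radius $\rho$ contains $O(\rho^2)$ points. Let $B$ consist of the points and edges contained in the open disc of radius $\rho$ about $o$, and put $L=2+\lfloor\log_2|V(B)|\rfloor$. Since $L=O(\log\rho)$, we can fix $\rho$ so that
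\begin{equation}\label{eq:radius}
\rho>D(L+1)(n+3).
\end{equation}
Collapse the complement of the open disc to a single point $\infty$. This shows that $B$ remains planar when a new vertex is joined to all exposed points.

\medskip\noindent\textbf{The first safe state.}
The strings leading from $o$ to $\R$ lie in $B$. Let $C$ be the point set of the component of $B-o$ containing the robber's string. Let $\PP$ consist of the trivial path, and let $\lambda\equiv0$. A team that stays at $v_0$ guards the trivial path, so this is a safe state.

There is a walk from $o$ to the robber's string made of at most $n$ subpaths of strings. Its part after the last visit to $o$ gives a chain. Hence the level of $\R$ for $\lambda^C$ is at most $n$.

\medskip\noindent\textbf{A phase.}
In a safe state $(C,\PP,\lambda)$ at least one team is free. The cops do the following.
\begin{enumerate}
\item They choose $y\in C$ by Lemma~\ref{lem:split}.
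\item They put $\mu=\lambda^C$ and choose a branch $S$ to $y$ that is graded for $\mu$, by Lemma~\ref{lem:extend}.
\item A free team applies Lemma~\ref{lem:guard} to $S$, $\mu$ and $C$. After this, $\R$ is in a component of $B[C]-V(S)$, with point set $C'$.
\item They take $\PP'$ from Lemma~\ref{lem:split} and release every team whose path is not in $\PP'$.
\end{enumerate}
If $\R$ remains in $C$ and is not captured, the phase ends in the safe state $(C',\PP',\mu)$. Here $|C'|<|C|$, since $y\notin C'$.

\medskip\noindent\textbf{The robber cannot leave.}
If $C$ has no exposed point, then Observation~\ref{obs:confine} keeps $\R$ in $C$. This settles the sphere and the projective plane.

For the other two surfaces, we argue by induction on the moves of the first $L$ phases. In each phase we measure levels by its potential $\mu$. The level of $\R$ starts at no more than $n$. Within a phase it rises by at most $n+2$, by Lemma~\ref{lem:guard}. The change of potential between two phases raises it by at most one, by Lemma~\ref{lem:extend}(c). So during phase $t$ his level $m$ satisfies
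\[
m\le n+(t-1)(n+3)+(n+2)=(t+1)(n+3)-4.
\]
By Lemma~\ref{lem:extend}(b), (G2) and (G3), every point $p\in C$ lies within Euclidean distance $D(\mu(p)+1)$ of $o$. The next robber's string therefore lies within distance $D(m+3)$ of $o$. For $t\le L$, it lies in $B$ by~\eqref{eq:radius}. By Observation~\ref{obs:confine}, $\R$ remains in $C$ or is captured, and the induction continues.

Each phase after the first at least halves the number of exposed points in the region, by Lemma~\ref{lem:split}. As $2^{L-1}>|V(B)|$, none is left after phase $L$. Thus Observation~\ref{obs:confine} applies in all later phases as well.

\medskip
Every phase is finite and shrinks the finite set $C$. Hence $\R$ is eventually captured.
\end{proof}

\subsection{A Lower Bound}

We replace each vertex of an embedded graph by a clique and join neighbouring cliques sparsely. The cops must then occupy all cliques around the robber, much as in the surrounding game studied in~\cite{bh}. The counting follows the minimum-degree argument of~\cite{af}.

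\begin{lemma}\label{lem:lower}
If a connected simple graph $J$ of minimum degree $\delta\ge1$ embeds in $\Sigma$, then some string graph on $\Sigma$ has cop number at least $\delta+1$.
\end{lemma}

\begin{proof}
Replace each edge of $J$ by $\delta+1$ parallel edges. Let $J'$ be a finite cover of this multigraph with girth at least five. Such covers exist because free groups are residually finite. Let $K_v$ be the fibre over $v\in V(J)$, and obtain $G$ from $J'$ by making each fibre a clique. Then $G$ is connected.

Choose closed discs $D_v\subseteq\Sigma$ such that $D_u\cap D_v$ is a boundary arc if $uv\in E(J)$ and is empty for all other distinct $u,v$. Give each edge of $J'$ its own point on the corresponding arc. Represent $x\in K_v$ by a simple curve in $D_v$ that passes through the centre of $D_v$ and meets the boundary exactly in the points of the edges at $x$. This represents $G$ on $\Sigma$.

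Let $x\in K_v$, and place $\delta$ cops on vertices other than $x$. We claim that some vertex of $N[x]$ is neither occupied by nor adjacent to a cop. There is a vertex $w$, equal or adjacent to $v$, such that $K_w$ contains no cop.

If $w\ne v$, then $x$ has $\delta+1$ neighbours in $K_w$. Each cop is adjacent to at most one of them, since $J'$ has no $4$-cycle. If $w=v$, then each cop has at most $\delta+1$ neighbours in $K_v$. Counting the paths of length two in $J'$ from $x$ through one neighbouring fibre gives $|K_v|\ge1+\delta(\delta+1)$. The claim follows in both cases.

So $\R$ can start at a vertex that no cop dominates, and can move to such a vertex in every turn.
\end{proof}

The torus and the Klein bottle have simple $6$-regular triangulations, obtained as quotients of the triangular lattice. Theorem~\ref{th:lower} follows.

\section{Cops and Robber with Smaller Teams}\label{sec:small}

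\begin{proof}[Proof of Theorem~\ref{th:distance}]
We change the formation in Lemma~\ref{lem:guard} and read ``capture'' as ``win''. After a move that hits $P$, the robber is in $N[v_i]$ for some $i$ with $m-1\le i\le m+2$.

If formation $j$ consists of two cops on $v_j$ and $v_{j+1}$, then $\R$ is within distance two of one of them, and within distance one after that cop moves. If it consists of a single cop on $v_j$, then $\R$ is within distance three, and within distance two after the cop moves. The rest of the proof of Theorem~\ref{th:main} is unchanged. Hence $\cn_1(G)\le6$ and $\cn_2(G)\le3$.

For the lower bound we may assume $d\ge2$. Replace each edge of the dodecahedron by a path of length $4d$. The result is planar and so is a string graph. Against two cops, $\R$ starts at an original vertex at distance more than $d+1$ from both.

Suppose that it is his turn and he stands at an original vertex $u$, at distance more than $d$ from both cops. Consider the three original neighbours of $u$. A path of length at most $5d$ from a cop to one of them avoids $u$. The dodecahedron has girth five, so any path between two of them that avoids $u$ has length at least $12d$. Thus each cop is within distance $5d$ of at most one of them. Some original neighbour $w$ is therefore at distance more than $5d$ from both cops. The robber walks to $w$ in $4d$ moves, stays at distance more than $d$ from the cops throughout, and repeats.
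\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bip}]
Colour $G$ properly with the residues modulo two, giving the starting vertex $v_0$ colour $0$. Strings and pieces take the colours of their labels. By (S1), two strings of the same colour that meet are equal.

For an integer $i$ and a piece $\sigma$, let $i\oplus\sigma$ be whichever of $i$ and $i+1$ is congruent to the colour of $\sigma$. This is non-decreasing in $i$. We change three definitions.
\begin{itemize}
\item A potential must satisfy $\lambda(q)\le\lambda(p)\oplus\sigma$ for all points $p,q$ on a piece $\sigma$.
\item In a graded path, $s_i$ must have colour $i$ modulo two.
\item The value of a chain $(z;\sigma_1,\dots,\sigma_t)$ is $i_t$, where $i_0=\lambda(z)$ and $i_h=i_{h-1}\oplus\sigma_h$.
\end{itemize}
The first two conditions are stronger than before, and the first safe state satisfies them. The value of a chain is at most $\lambda(z)+t$, so the initial level is still at most $n$. It suffices to prove Lemma~\ref{lem:extend} for these definitions, and Lemma~\ref{lem:guard} with two cops.

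\medskip\noindent\textbf{Extending.}
Part (a) is proved as before, with ``$\oplus\,\sigma$'' in place of ``$+1$''. In part (c), we have $\mu(z)\le i_h$ by (a). Hence $\mu(z)\oplus\sigma_h\le i_h$, and the new chain has value at most $\mu(p)$.

For (b), take an optimal chain to $p$ with as few pieces as possible, and let $i=\mu(p)$. Its last piece has colour $i$ modulo two. Consecutive pieces are distinct and share a point of $C$, so they lie on distinct strings and have different colours. Hence the last piece contains a point of value $i-1$, except possibly when the chain is $(z;\sigma_1)$ with $\mu(z)=i$.

In that case $z$ lies on the string $s_i$ of a path $P\in\PP$. As $\sigma_1$ has the same colour, $\sigma_1\subseteq s_i$. Walk along $\sigma_1$ from $p$ towards $z$. If we meet a point of value $i-1$, we proceed as before. Otherwise all points of the walk have value $i$ and lie on $s_i$. We then join $P$ at $z$, and no new string is needed for the value $i$.

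\medskip\noindent\textbf{Guarding.}
For a string $r\subseteq B[C]$, put $\ell(r)=m(r)\oplus r$. All values on $r$ are $\ell(r)-1$ or $\ell(r)$. When $\R$ moves to a different string in $B[C]$, the number $\ell$ changes by exactly one.

The two cops first use the formation $(v_{j-1},v_j)$. They start with $j=m_0+n+1$ and decrease $j$, as in Lemma~\ref{lem:guard}, until $j=\ell(r)$. They keep $j=\ell(r)$ as long as each robber move decreases $\ell$. Consider the first move that does not, say from $r$ to $x$, and write $\ell=\ell(r)$.

Suppose that $x$ contains a point $z$ of $P$. If $\lambda(z)\in\{\ell-1,\ell\}$, a cop occupies $v_{\lambda(z)}$ and captures $\R$. Otherwise $\lambda(z)=\ell(x)=\ell+1$. Then $x=s_{\ell+1}$, since these strings meet and have the same colour, and the cop on $v_\ell$ captures $\R$. So we may assume that $x$ avoids $P$. Up to now the level of $\R$ has been at most $m_0+n+2$.

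Since $\ell(x)\in\{\ell,\ell+1\}$, the cops can now move to $(v_{\ell(x)-2},v_{\ell(x)})$. From then on they occupy $(v_{\ell-2},v_\ell)$, where $\ell=\ell(r)$ for the current robber's string $r$. Consider the first later move that hits $P$, say from $r$ to $x$ at the point $z$. As $r$ avoids $P$, we have $x\ne r$, so $x$ has colour $\ell+1$ modulo two. Also $\ell-2\le\lambda(z)\le\ell+1$. If $\lambda(z)\in\{\ell-2,\ell\}$, a cop occupies $v_{\lambda(z)}$. If $\lambda(z)=\ell\pm1$, then $x=s_{\lambda(z)}$, whose label lies in $N[v_\ell]$. In both cases $\R$ is captured.
\end{proof}

\section{Final Remarks and Future Directions}\label{sec:final}

Gaven\v{c}iak et al.~\cite{gav} remove a handle of the surface with ten cops. With graded paths eight are enough, and by Theorem~\ref{th:main} the last handle costs nothing. This improves the bound $10g+13$ of~\cite{dg}.

\begin{corollary}
If $G$ is a string graph on the orientable surface of genus $g\ge1$, then $\cn(G)\le8g+4$.
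\end{corollary}

\begin{proof}
The case $g=1$ is Theorem~\ref{th:main}. For $g\ge2$ we use induction. Take $B=\widetilde H=H$, so that no point is exposed. As in the proof of Theorem~\ref{th:main}, one team guards a point $o$ and confines $\R$ to a component of $H-o$, with point set $C$. We show that at most eight cops can keep $\R$ in a region $C'$ for which $H[C']$ has genus at most $g-1$.

Let $H_0=H[C\cup\{o\}]$. If $H_0$ has genus less than $g$, take $C'=C$. Otherwise its embedding is cellular, so it has a cycle $Z$ that is non-zero in the homology of the surface modulo two. Apply Lemma~\ref{lem:extend} with $\lambda\equiv0$ to obtain a graded path $S_p$ in $H_0$ to each $p\in C$, and let $S_o$ be the trivial path. Modulo two, $Z$ is the sum of the closed walks $S_p+pq+S_q$ over the edges $pq$ of $Z$. One of these is non-zero in homology, and hence contains a non-separating cycle.

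Two further teams guard the corresponding paths $S_p$ and $S_q$ by Lemma~\ref{lem:guard}, and the first team is released. By Observation~\ref{obs:confine}, $\R$ is confined to a component $H[C']$ of $H_0-V(S_p\cup S_q)$. This graph avoids a non-separating cycle, so its genus is at most $g-1$.

The components of the graphs $\psi(v)\cap H[C']$ represent a connected string graph $G'$ on the surface of genus $g-1$, and the robber's strings form a walk in $G'$. Adjacent vertices of $G'$ have adjacent labels in $G$. So the remaining $8(g-1)+4$ cops can follow the labels of a winning strategy in $G'$.
\end{proof}

The largest cop number of a string graph on the torus or the Klein bottle lies between $7$ and $12$. In the plane, Lemma~\ref{lem:lower} gives only $6$, using the icosahedron. We have not been able to go below twelve cops for arbitrary string graphs on any surface.

\begin{question}
Do eleven cops suffice for every string graph in the plane? Is the largest cop number of a string graph strictly greater on the torus than in the plane?
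\end{question}

Theorem~\ref{th:distance} shows that the largest value of $\cn_d$ on each of the four surfaces is exactly three for every $d\ge2$. For $d=1$ it lies between three and six.

\begin{question}
Does every string graph $G$ in the plane satisfy $\cn_1(G)\le3$?
\end{question}

\end{document}
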